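\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\U{\mathbf{U}}
\def\uu{\mathfrak{u}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\RR{\mathcal{R}}
\def\MMbar{\overline{\mathcal{M}}}
\def\PSL{\mathrm{PSL}}
\def\SL{\mathrm{SL}}
\def\Sz{\mathrm{Sz}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}

\title{Group actions on contractible $2$-dimensional spaces}
\author{Claude}
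\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite group of homeomorphisms of a compact, contractible, $2$-dimensional metrizable space has a fixed point, provided the space has a base of contractible open sets. No triangulation is assumed, and the action is only required to be continuous. We also extend the Oliver--Segev classification to all compact acyclic $2$-dimensional ANRs, and we show that both results fail for $2$-dimensional cell-like continua.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The main result of this article is the following:

\begin{maintheorem}\label{thmA}
Let $X$ be a compact, contractible, metrizable space of dimension at most $2$ which has a base of contractible open sets. Then every action of a finite group on $X$ by homeomorphisms has a fixed point.

More generally, let $X$ be a compact acyclic ANR of dimension at most $2$ which has a base of acyclic open sets. If a finite group acts on $X$ without fixed points, then $\pi_1(X)$ has a nontrivial finite-dimensional unitary representation.
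\end{maintheorem}

For cellular actions on $2$-complexes, the existence of a fixed point was conjectured by Casacuberta and Dicks \cite{CD}, and in the finite case it was also asked by Aschbacher and Segev \cite{AS}. The finite case, with the statement about unitary representations, is due to Sadofschi Costa \cite{part1} and to Piterman and Sadofschi Costa \cite{part2}. Recently Sadofschi Costa \cite{infinite} deduced the case of infinite complexes, using the solution of Whitehead's asphericity conjecture \cite{BIKM}.

These results rest on the classification of the groups acting without fixed points on acyclic $2$-complexes \cite{OS}. We call \emph{Oliver--Segev groups} the simple groups $\PSL_2(2^k)$ with $k\geq 2$, $\PSL_2(q)$ with $q\geq 5$ and $q\equiv\pm3\pmod 8$, and $\Sz(2^k)$ with $k\geq 3$ odd. Our first step is to extend the classification to continuous actions. This needs no hypothesis on a base.

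\begin{maintheorem}\label{thmB}
Let $G$ be a finite group acting on a compact acyclic ANR $X$ of dimension at most $2$. Then $X^G$ is acyclic or empty. If it is empty, there is a normal subgroup $N$ such that $G/N$ is an Oliver--Segev group, and a subgroup $H\leq G$ has a fixed point if and only if $HN/N$ is solvable.
\end{maintheorem}

It is natural to try to prove these theorems by approximating $X$ by nerves of covers. The next result shows that this alone cannot work. Recall that a compactum is \emph{cell-like} if it has the shape of a point.

\begin{maintheorem}\label{thmC}
The cyclic group of order $6$, and each of the Oliver--Segev groups, acts without fixed points on a cell-like continuum of dimension at most $2$.
\end{maintheorem}

The proofs in \cite{part1,part2} depend on a cell structure. Each orbit of $2$-cells gives one equation, and acyclicity makes the number of equations equal to the number of unknowns. In our setting there is no such count, since the nerves of $X$ need not be acyclic. To prove Theorem~\ref{thmA} we create a single orbit of $2$-cells by coning off an acyclic open set and its translates. The remaining relations are never written down. They define a compact real algebraic set, and its mod $2$ fundamental class replaces the oriented manifold of \cite{part1}. From \cite{part1,part2} we take the choice of a representation and one degree computation (Theorem~\ref{input}), as well as the strategy of playing a regular point against a map of degree zero.

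Two cases are not settled here. We do not treat noncompact spaces, so Theorem~\ref{thmA} does not contain \cite{infinite}. We also do not know whether a compact $2$-dimensional absolute retract with no base of acyclic open sets can admit a fixed point free action. By Theorem~\ref{thmB}, the group would have to map onto an Oliver--Segev group.

\section{Fixed point sets}

A \emph{compactum} is a compact metrizable space, and dimension is covering dimension. We use \v{C}ech cohomology and singular homology, with integer coefficients unless stated otherwise. A compactum is \emph{acyclic} if it has the cohomology of a point, and an open set of an ANR is \emph{acyclic} if it has the homology of a point. For compact ANRs the two conditions agree. Taking the quotient by a finite group does not raise dimension.

Let $\CC$ be the class of acyclic compacta of dimension at most $2$ with the following property: every closed neighborhood $B$ of a point contains a closed neighborhood $B'$ of that point such that $\wt H^*(B)\to\wt H^*(B')$ is zero. Compact acyclic ANRs of dimension at most $2$ belong to $\CC$. The members of $\CC$ are locally connected continua, so they are path connected.

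\begin{lemma}\label{closedSets}
Let $X\in\CC$ and let $B,B'\subseteq X$ be closed. Then $H^2(B)=0$, the map $H^1(B)\oplus H^1(B')\to H^1(B\cap B')$ is onto, and $H^*(B;\F_p)=H^*(B)\otimes\F_p$ for every prime $p$.
\begin{proof}
We have $H^2(B)\cong H^3(X,B)=0$. Applying this to $B\cup B'$, the second claim follows from the Mayer--Vietoris sequence. The third follows from universal coefficients, because $H^1(B)$ is torsion free.
\end{proof}
\end{lemma}

\begin{proposition}\label{solvable}
If a finite solvable group $P$ acts on $X\in\CC$, then $X^P\in\CC$.
\begin{proof}
By induction we may assume that $P$ has prime order $p$. By Smith theory \cite[Chapter III]{Bredon}, $X^P$ is nonempty and $\F_p$-acyclic.

We first show that $X^P$ is locally connected. Let $x\in X^P$. Choose invariant closed neighborhoods $B_0\supseteq B_1\supseteq B_2$ of $x$, with $B_0$ as small as we like, such that both inclusions are zero on reduced mod $p$ cohomology. The spectral sequence converging to the Borel cohomology $H^*_P(B_i,x;\F_p)$ has only two nonzero rows, and both inclusions are zero on its $E_2$ page. Hence $H^*_P(B_0,x;\F_p)\to H^*_P(B_2,x;\F_p)$ is zero. The restriction
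\[H^3_P(B_0,x;\F_p)\to H^3_P(B_0^P,x;\F_p)\]
is onto, since $H^4_P(B_0,B_0^P;\F_p)=H^4(B_0/P,B_0^P;\F_p)=0$. Therefore $H^3_P(B_0^P,x;\F_p)\to H^3_P(B_2^P,x;\F_p)$ is zero. By the K\"unneth formula, so is $\wt H^0(B_0^P;\F_p)\to\wt H^0(B_2^P;\F_p)$. This means that $B_2^P$ lies in one component of $B_0^P$, as required.

Now $X^P$ is a locally connected continuum, so $H^1(X^P)=[X^P,S^1]$ embeds in $\Hom(\pi_1(X^P),\Z)$. Since $H^1(X^P)\otimes\F_p=0$, we get $H^1(X^P)=0$. Thus $X^P$ is acyclic. By Lemma~\ref{closedSets}, $H^1(B)\to H^1(B\cap X^P)$ is onto for every closed $B$. Hence $X^P$ inherits the local condition from $X$ in degree $1$. In degree $0$ that condition is local connectedness.
\end{proof}
\end{proposition}

We will use equivariant nerves, as in \cite[Section III.6]{Bredon}. Let a finite group $G$ act on a compactum $X$ of dimension at most $2$. Take a fine finite open cover of $X/G$ in which each point lies in at most three sets, and split the preimage of each set into small disjoint pieces permuted by $G$. The nerve of the pieces is a finite $G$-complex of dimension at most $2$, and $X$ maps equivariantly to it. A piece containing $x$ is $G_x$-invariant, and the stabilizer of each piece fixes a point of $X$. Refining the cover, we obtain a sequence of such nerves $K_i$ with $H^*(X^H)=\varinjlim H^*(K_i^H)$ for every $H\leq G$.

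A $G$-complex $Z$ is \emph{essential} if there is no normal subgroup $N\neq1$ such that $Z^{HN}\to Z^H$ is a homology isomorphism for all $H\leq G$. In the next theorem the complex may be infinite.

\begin{theorem}[{\cite[Theorem 4.1 and Theorem A]{OS}}]\label{OSthm}
Let $G$ be a finite group and let $Z$ be a $2$-dimensional acyclic $G$-complex.
\begin{enumerate}[label=(\roman*)]
\item $Z^G$ is acyclic or empty, and it is acyclic if $G$ is solvable.
\item If $Z$ is essential and $Z^G=\emptyset$, then $G$ is an Oliver--Segev group and all isotropy subgroups are solvable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We use induction on $|G|$. By Proposition~\ref{solvable} we may assume that $G$ is not solvable, and by induction $X^H$ is acyclic or empty for every proper subgroup $H$. Let $\FF$ be the family of proper subgroups having a fixed point. Since $X^G$ is the intersection of the fixed point sets of the cyclic subgroups, Lemma~\ref{closedSets} gives $H^1(X^G)=H^2(X^G)=0$. If $X^G$ is nonempty and connected we are done. So assume that it is empty or disconnected.

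We work with modules over the orbit category of $G$. Define $E(G/H)=\Z$ for $H\in\FF$, and $E(G/H)=0$ for the other proper subgroups. Put $E(G/G)=0$ if $X^G$ is empty and $E(G/G)=\Z^2$ otherwise. The structure maps between nonzero groups send basis elements to basis elements. We claim that $E$ has projective dimension at most $2$.

Let $K_i$ be the nerves above, and let $\underline H_n(K_i)$ be the module $G/H\mapsto H_n(K_i^H)$. Every $X^H$ has trivial cohomology in positive degrees. By universal coefficients, for $n>0$ and each $i$ some map $\underline H_n(K_{i'})\to\underline H_n(K_i)$ is zero. For any module $M$, pass to the direct limit in the spectral sequences
\[\Ext^a(\underline H_b(K_i),M)\Longrightarrow H^{a+b}\bigl(\Hom(\underline C_*(K_i),M)\bigr).\]
Since $\dim K_i\leq2$, we obtain $\varinjlim\Ext^3(\underline H_0(K_i),M)=0$.

There are compatible maps $E\to\underline H_0(K_i)$. For $H\in\FF$ we take the component of $K_i^H$ containing the image of $X^H$. If $X^G$ is disconnected, we split it into two nonempty closed sets and use one point of each. For large $i$ these maps have left inverses: $K_i^H$ is then empty whenever $X^H$ is, and the splitting of $X^G$ induces one of $K_i^G$. Hence $\Ext^3(E,M)$ is a retract of the limit above, and the claim follows.

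Choose a $G$-graph $Z_1$ with $\underline H_0(Z_1)=E$, such that $Z_1^G$ is empty or consists of two points. The exact sequence
\[0\to\underline H_1(Z_1)\to\underline C_1(Z_1)\to\underline C_0(Z_1)\to E\to0\]
shows that $\underline H_1(Z_1)$ is projective. It vanishes outside $\FF$, so it is a summand of a free module with generators of types in $\FF$. After adding infinitely many orbits of loops of each type in $\FF$, it becomes such a free module, by the Eilenberg swindle. For $H\in\FF$ the graph $Z_1^H$ is connected, so each generator is represented by a loop. Attach orbits of $2$-cells along these loops. The result is a $2$-dimensional acyclic $G$-complex $Z$ with $\underline H_0(Z)=E$.

By Theorem~\ref{OSthm}(i), $Z^G$ cannot consist of two points. Thus $X^G=\emptyset$, and the same subgroups have fixed points in $X$ and in $Z$. If $Z$ is essential, Theorem~\ref{OSthm} gives the result with $N=1$. Otherwise there is a normal subgroup $N'\neq1$ such that $Z^{N'}$ is acyclic, and $H$ has a fixed point if and only if $HN'$ does. We then repeat this last step with the action of $G/N'$ on $Z^{N'}$.
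\end{proof}

\section{The graph $\Theta$ and its representations}

Let $L$ be an Oliver--Segev group. We denote by $\Theta$ the Oliver--Segev graph of $L$ \cite[Section 3]{part1}. It is a finite connected $L$-graph whose stabilizers are nontrivial and solvable, and $\Theta^H$ is a tree for every nontrivial solvable $H\leq L$. Moreover $\pi_1(\Theta/L)\cong\Z$. Let $v_0$ be a vertex whose stabilizer is a Borel subgroup.

Put $\wh L=\SL_2(q)$ if $L=\PSL_2(q)$ with $q>5$ and $q\equiv5\pmod8$, and put $\wh L=L$ otherwise. Let $\Lambda$ be the extension of $\wh L$ by $\pi_1(\Theta)$ obtained by lifting the action to the universal cover of $\Theta$. This is the fundamental group of a graph of finite groups. It is generated by the vertex groups and by one stable letter $y$, which maps to a generator of $\pi_1(\Theta/L)$.

\begin{theorem}[{\cite[Sections 5, 8 and 10]{part1}, \cite{part2}}]\label{input}
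There is a representation $\rho_0\colon\wh L\to\U(m)$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item The restriction of $\rho_0$ to $\wh L_{v_0}$ is irreducible.
\item Let $\MMbar$ be the space of homomorphisms $\Lambda\to\U(m)$ which are equal to $\rho_0$ on $\wh L_{v_0}$ and conjugate to $\rho_0$ on each vertex group. Then $\MMbar$ is a closed, connected, orientable manifold of dimension $m^2$.
\item The map $\MMbar\to\U(m)$ given by $\rho\mapsto\rho(y)$ has degree $0$.
\end{enumerate}
\end{theorem}

In \cite{part1,part2} this manifold and this map are called $\MMbar_0$ and $\overline Y_0$. There the manifold is described as the product of the centralizers of the edge groups, divided by the product of the centralizers of the vertex groups other than $\wh L_{v_0}$. To pass from a homomorphism as in (ii) to that description, choose a conjugating matrix for each vertex group, taking the identity at $v_0$. The edge relations then determine one element of the centralizer of each edge group.

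\section{Creating a $2$-cell}\label{sectionPuncture}

From here to the end of Section~\ref{sectionDegree}, $X$ is a compact acyclic ANR of dimension at most $2$ with a base of acyclic open sets, and $G$ acts on $X$ without fixed points.

We first normalize the group. Passing to a subgroup, assume that every proper subgroup has a fixed point. Let $N$ be given by Theorem~\ref{thmB} and let $L=G/N$. A maximal subgroup not containing $N$ would map onto $L$, and so would have no fixed point. Thus $N$ lies in the Frattini subgroup and is nilpotent. Now replace $G$ by $G\times_L\wh L$, acting through the first factor, and replace $N$ by the kernel of the map to $L$. After this change $N$ is solvable, the subgroups with a fixed point are exactly the solvable ones, and their fixed point sets lie in $\CC$. We regard $\rho_0$ as a representation of $G$. By Schur's lemma, $\rho_0(N)$ consists of scalars.

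Let $T=X^N$ and $S=\{x\in T: G_x\neq N\}$. Since the fixed point sets are path connected, there is a $G$-map $j\colon\Theta\to S$.

\begin{lemma}\label{acyclicSet}
There are an $N$-invariant acyclic open set $A\subseteq X-S$, an $N$-invariant compact set $C\subseteq A$, and a $G$-invariant map $F\colon X-GC\to S^1$ such that:
\begin{enumerate}[label=(\roman*)]
\item $gA\cap A=\emptyset$ for all $g\notin N$.
\item The map $\Theta/G\to S^1$ induced by $F\circ j$ sends a generator of $\pi_1(\Theta/G)$ to an odd integer.
\end{enumerate}
\begin{proof}
The stabilizers in a fine equivariant nerve of $S$ are solvable and strictly contain $N$. Such subgroups fix trees in $\Theta$, so there is a $G$-map from the nerve to $\Theta$, and hence a $G$-map $r\colon S\to\Theta$. For the same reason, $r\circ j$ is $G$-homotopic to the identity. Thus $j^*\colon H^1(S/G)\to H^1(\Theta/G)=\Z$ is onto. The orbit space of a finite group acting on a finite-dimensional acyclic compactum is acyclic \cite[Section III.7]{Bredon}. So $T/G$ and $X/G$ are acyclic, and we obtain an epimorphism
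\[\varphi\colon H^2_c\bigl((T-S)/G\bigr)=H^2(T/G,S/G)\cong H^1(S/G)\xrightarrow{\ j^*\ }\Z.\]

Next we find invariant acyclic neighborhoods. If $U\subseteq X$ is open, then $H_n(X,U)=0$ for $n\geq3$. Indeed, the identity of $X$ is homotopic, by an arbitrarily small homotopy, to a map factoring through a $2$-dimensional polyhedron. Hence for compact $K\subseteq U$ the map $H_n(X,K)\to H_n(X,U)$ factors through the homology of a pair of $2$-dimensional polyhedra. It follows that $H_n(U)=0$ for $n\geq2$. By the Mayer--Vietoris sequence, the components of a finite intersection of acyclic open sets are acyclic.

For $x\in T-S$, choose an acyclic open neighborhood $U$ of $x$ which misses $S$ and misses $gU$ for all $g\notin N$. Let $A_x$ be the component of $\bigcap_{n\in N}nU$ containing $x$. It is acyclic and $N$-invariant, and it satisfies (i). Let $O_x=A_x/N$, an open subset of $X/G$.

The sets $O_x\cap T/G$ cover $(T-S)/G$. Since compactly supported cohomology vanishes in degree $3$, the images of the groups $H^2_c(O_x\cap T/G)$ generate $H^2_c((T-S)/G)$. So for some $x$ there is a class $u'\in H_c^2(O_x\cap T/G)$ with $\varphi(u')$ odd. Put $A=A_x$ and $O=O_x$. By the same vanishing, $u'$ is the restriction of a class
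\[u\in H^2_c(O)=H^2(X/G,\,X/G-O).\]
As $X/G$ is acyclic, $u=\delta c$ for some $c\in H^1(X/G-O)$. By naturality of $\delta$ we have $j^*c=\varphi(u')$. Represent $c$ by a map to $S^1$ and extend this map to an open neighborhood of $X/G-O$. The complement of that neighborhood is a compact subset of $O$. We let $C$ be its preimage in $A$, and we let $F$ be the induced map.
\end{proof}
\end{lemma}

The set $C$ is nonempty by (ii), because $H^1(X/G)=0$. For each coset $gN$, let $M_g$ be the mapping cylinder of $F\colon g(A-C)\to S^1$, and let $S^1_g\subseteq M_g$ be its target circle. Define
\[Y=(X-GC)\cup\bigcup_{gN\in G/N}M_g .\]
This is a locally contractible $G$-space. The group $G$ permutes the circles, and $N$ fixes them pointwise. The map $F$ extends to a $G$-invariant map $F\colon Y\to S^1$ which is the identity on each $S^1_g$. Let $\wh Y$ be obtained from $Y$ by attaching a disk along each $S^1_g$.

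\begin{lemma}\label{propertiesY}
The space $\wh Y$ is acyclic, and $\pi_1(\wh Y)$ is a quotient of $\pi_1(X)$. The space $Y$ is connected, $H_2(Y)=0$, and the circles $S^1_g$ form a basis of $H_1(Y)\cong\Z[G/N]$. Moreover, $\pi_1(Y)$ is finitely generated.
\begin{proof}
The space $X$ is the homotopy pushout of $X-GC\leftarrow G(A-C)\to GA$, while $\wh Y$ is the homotopy pushout of $X-GC\leftarrow G(A-C)\to G/N$. Thus $\wh Y$ is homotopy equivalent to $X$ with a cone attached on each $gA$. Since $A$ is acyclic, this proves the statements about $\wh Y$. The exact sequence of $(\wh Y,Y)$ then gives the homology of $Y$.

For the last statement, take an $N$-invariant compact neighborhood $C'$ of $C$ in $A$, and let $K=X-G\cdot\operatorname{int}(C')$. Every loop in $Y$ based in $X-GC'$ is homotopic to a product of paths in $X-GC'$ and paths in some $M_g$ with endpoints in $g(A-C')$. Since $A$ is path connected, we can move these endpoints within $gA\cap K$ to the frontier of $gC'$.

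Cover the compact set $K$ by finitely many path connected open subsets $U_a$ of $X-GC$, and choose points $x_a\in U_a$. We take the $U_a$ so small that the union of any two which meet is null-homotopic in $X-GC$, and that those meeting the frontier of $gC'$ lie in $g(A-C)$. For each two sets which meet, fix a path from $x_a$ to $x_b$ in $U_a\cup U_b$. The paths in $K$ can now be replaced by products of these finitely many paths. The remaining paths join two of the $x_a$ inside some $M_g\simeq S^1$. Hence the fundamental groupoid of $Y$ on the points $x_a$ is finitely generated.
\end{proof}
\end{lemma}

\section{The proof of Theorem~\ref{thmA}}

Lifting the action of $G$ to the universal cover of $Y$, we get a finitely generated group $\Gamma$ and an extension
\[1\to\pi_1(Y)\to\Gamma\to G\to1.\]
Let $\mu\in\pi_1(Y)$ be a loop going once around $S^1_1$. Then $\Gamma/\langle\!\langle\mu\rangle\!\rangle$ is an extension of $G$ by $\pi_1(\wh Y)$.

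Let $\Lambda'$ be the corresponding extension for the action of $G$ on $\Theta$. It maps onto $\Lambda$, and the kernel is a copy of $\ker(G\to\wh L)$ contained in the vertex group $G_{v_0}$. The map $j\colon\Theta\to Y$ induces a homomorphism $\Lambda'\to\Gamma$ compatible with the projections to $G$. We refer to the images of the vertex groups of $\Lambda'$ as the vertex groups of $\Gamma$, and we write $B$ for the one at $v_0$. We also write $y\in\Gamma$ for the image of a lift of $y\in\Lambda$.

Let $\rho_1\colon\Gamma\to\U(m)$ be the pullback of $\rho_0$, and let
\[\RR=\{\rho\in\Hom(\Gamma,\U(m)) : \rho|_B=\rho_1|_B\}.\]
This is a compact real algebraic set. Let $\RR^\circ$ consist of the $\rho\in\RR$ which are conjugate to $\rho_1$ on each vertex group. The vertex groups are finite, so $\RR^\circ$ is open and closed in $\RR$. For $\rho\in\RR^\circ$, the induced representation of $\Lambda'$ factors through $\Lambda$. This defines a continuous map $\RR^\circ\to\MMbar$. Finally, define $W\colon\RR^\circ\to\U(m)$ by $W(\rho)=\rho(\mu)$.

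\begin{proof}[Proof of Theorem~\ref{thmA}]
A finite-dimensional locally contractible compactum is an ANR \cite[Chapter V]{Borsuk}. So it is enough to prove the second statement, and we are in the setting of Section~\ref{sectionPuncture}.

By Lemma~\ref{regular} below, near $\rho_1$ the set $\RR$ is a manifold of dimension $m^2$ and $W$ is a local diffeomorphism. Let $V\subseteq\RR$ be the Zariski closure of a small semialgebraic neighborhood of $\rho_1$ in $\RR$. It is a compact real algebraic set of dimension $m^2$ which agrees with $\RR$ near $\rho_1$. In a semialgebraic triangulation of such a set, the sum of the top-dimensional simplices is a cycle mod $2$ (see \cite{BH} or \cite[Proposition 11.3.1]{BCR}). Therefore the open and closed subset $V^\circ=V\cap\RR^\circ$ carries a class $[V^\circ]\in H_{m^2}(V^\circ;\F_2)$ which generates the local homology at $\rho_1$.

If $\rho_1$ were the only point of $V^\circ$ mapped by $W$ to $\one$, then $W_*[V^\circ]$ would be the fundamental class of $\U(m)$. By Lemma~\ref{degree} below, $W_*[V^\circ]=0$. Hence there is a $\rho\in\RR^\circ$ with $\rho\neq\rho_1$ and $\rho(\mu)=\one$. It restricts to a representation of $\pi_1(\wh Y)$.

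Suppose that this restriction is trivial, so that $\rho$ is a representation of $G$. Every element of $G$ fixes a vertex of $\Theta$, so $\rho$ has the same character as $\rho_0$. A matrix conjugating $\rho_0$ to $\rho$ commutes with $\rho_1(B)$, and is therefore scalar. Then $\rho=\rho_1$, a contradiction. Thus $\pi_1(\wh Y)$ has a nontrivial unitary representation, and by Lemma~\ref{propertiesY} so does $\pi_1(X)$.
\end{proof}

\section{The differential of $W$ at $\rho_1$}

Let $\uu$ be the Lie algebra of $\U(m)$, with the action of $\Gamma$ given by $\mathrm{Ad}\circ\rho_1$.

\begin{lemma}\label{regular}
Near $\rho_1$, the set $\RR$ is a smooth manifold and $W$ is a local diffeomorphism.
\begin{proof}
The group $G$ is finite and $\pi_1(Y)$ acts trivially on $\uu$, so $H^n(\Gamma;\uu)=H^n(\pi_1(Y);\uu)^G$. The group $H^2(\pi_1(Y);\R)$ embeds in the dual of $H_2(Y;\R)=0$. Hence $H^2(\Gamma;\uu)=0$. Also
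\[H^1(\Gamma;\uu)=\Hom_G(\Z[G/N],\uu)=\uu^N=\uu,\]
because $\rho_0(N)$ consists of scalars. This identification is given by evaluating a cocycle at $\mu$.

Since $\Gamma$ is finitely generated, $\Hom(\Gamma,\U(m))$ is the set of real points of an affine scheme of finite type. The obstructions to extending an infinitesimal deformation of $\rho_1$ lie in $H^2(\Gamma;\uu)=0$. So this scheme is smooth at $\rho_1$, with tangent space the space of cocycles $Z^1(\Gamma;\uu)$ (compare \cite{Weil}). The representations of the finite group $B$ close to $\rho_1|_B$ lie in one conjugacy class. Restriction to $B$ is equivariant under conjugation, so near $\rho_1$ it is a submersion to that class. Its fiber $\RR$ is therefore smooth at $\rho_1$, and the tangent space consists of the cocycles vanishing on $B$.

This tangent space maps onto $H^1(\Gamma;\uu)$, because $H^1(B;\uu)=0$. The map is also injective. Indeed, a coboundary vanishing on $B$ comes from $\uu^B$, which consists of scalars by Theorem~\ref{input}(i), so it is zero. Since $\rho_1(\mu)=\one$, the differential of $W$ is evaluation at $\mu$. We have shown that this is an isomorphism.
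\end{proof}
\end{lemma}

\section{The degree of $W$}\label{sectionDegree}

We compare the degree of $W$ with the one computed in \cite{part1,part2}. This is where the parity condition in Lemma~\ref{acyclicSet} is used.

\begin{lemma}\label{abelianization}
Every homomorphism from $\Gamma$ to an $\F_2$-vector space which vanishes on $B$ takes the same value at $y$ and at $\mu$.
\begin{proof}
The subgroup $G_{v_0}$ strictly contains $N$ and $G/N$ is simple, so $G_{v_0}$ normally generates $G$. Hence $\Gamma/\langle\!\langle B,\mu\rangle\!\rangle$ is a quotient of the perfect group $\pi_1(\wh Y)$. It follows that the abelianization of $\Gamma/\langle\!\langle B\rangle\!\rangle$ is generated by $\mu$. In that group we have $y=k\mu$ for some integer $k$.

Lift the invariant map $F\colon Y\to S^1=\R/\Z$ to a map $\wt F\colon\wt Y\to\R$ on the universal cover. The formula $\wt F\circ\gamma=\wt F+\varepsilon(\gamma)$ defines a homomorphism $\varepsilon\colon\Gamma\to\Z$. It vanishes on the finite group $B$, and $\varepsilon(\mu)=\pm1$. By Lemma~\ref{acyclicSet}(ii), $\varepsilon(y)$ is odd. Thus $k$ is odd.
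\end{proof}
\end{lemma}

\begin{lemma}\label{degree}
We have $W_*[V^\circ]=0$ in $H_{m^2}(\U(m);\F_2)$.
\begin{proof}
The algebra $H^*(\U(m);\F_2)$ is exterior on primitive classes $x_1,\ldots,x_m$, whose product is the top class. For $\gamma\in\Gamma$, let $\ev_\gamma\colon V^\circ\to\U(m)$ be the map $\rho\mapsto\rho(\gamma)$. Then $\ev_{\gamma\gamma'}$ is the pointwise product of $\ev_\gamma$ and $\ev_{\gamma'}$. Since $x_i$ is primitive, $\gamma\mapsto\ev_\gamma^*(x_i)$ is a homomorphism $\Gamma\to H^*(V^\circ;\F_2)$. It vanishes on $B$, because $\ev_\gamma$ is constant for $\gamma\in B$. By Lemma~\ref{abelianization}, $\ev_\mu^*(x_i)=\ev_y^*(x_i)$ for every $i$, and so
\[W^*(x_1\cdots x_m)=\ev_y^*(x_1\cdots x_m).\]
The map $\ev_y$ factors through the map $\MMbar\to\U(m)$ of Theorem~\ref{input}(iii). That map has degree $0$, so it kills the top class.
\end{proof}
\end{lemma}

\section{Cell-like continua}

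In this section we prove Theorem~\ref{thmC}. The construction for the cyclic group adapts the equivariant null-homotopic maps of Conner and Floyd \cite{CF} to dimension $2$.

\begin{lemma}\label{inverseLimit}
Let $K$ be a finite, simply connected, $2$-dimensional $G$-complex with $K^G=\emptyset$, whose $2$-cells are permuted freely. Let $f\colon K\to K$ be a cellular $G$-map such that $f_*\colon H_2(K)\to H_2(K)$ factors through a projective $\Z[G]$-module. Then $G$ acts without fixed points on a cell-like continuum of dimension at most $2$.
\begin{proof}
We may assume that $f_*$ factors through a finitely generated free module. The module $C_2(K)/H_2(K)$ is finitely generated and free over $\Z$, so $\Ext^1_{\Z[G]}(C_2(K)/H_2(K),\Z[G])=0$. Hence $f_*$ extends to a $G$-map $h\colon C_2(K)\to H_2(K)=\pi_2(K)$.

Modify $f$ on one cell $e$ of each orbit of $2$-cells by subtracting a sphere representing $h(e)$, and extend equivariantly. The new map $f'$ is zero on $H_2(K)$. Since $K$ is homotopy equivalent to a wedge of $2$-spheres, $f'$ is null-homotopic. The inverse limit of the sequence
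\[K\xleftarrow{\ f'\ }K\xleftarrow{\ f'\ }\cdots\]
is then a cell-like continuum of dimension at most $2$. It maps equivariantly to $K$, so it has no fixed point.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmC}]
An Oliver--Segev group acts without fixed points on a finite acyclic $2$-complex whose $2$-cells are permuted freely \cite[Section 3]{OS}. Attach finitely many free orbits of $2$-cells to obtain a simply connected complex $K$. Then $H_2(K)$ is a free $\Z[G]$-module, and Lemma~\ref{inverseLimit} applies with $f$ the identity.

Now let $G$ be cyclic of order $6$. Let $S_2$ and $S_3$ be unit circles on which $G$ acts by rotations, through its quotients of order $3$ and $2$ respectively. As vertices we take the cube roots of unity in $S_2$ and the points $\pm1$ in $S_3$. Join the circles by a free orbit of edges, and attach finitely many free orbits of $2$-cells to obtain a simply connected complex $K$. Let $f$ be $z\mapsto z^4$ on $S_2$, $z\mapsto z^3$ on $S_3$, and the identity on the other edges. This map is equivariant, and it extends equivariantly over the $2$-cells.

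Let $p\in\{2,3\}$ and let $P\leq G$ have order $p$, so that $K^P=S_p$. The chain complex of $(K,S_p)$ is free over $\Z[P]$ and has homology only in degree $2$. Thus $H_2(K,S_p)$ is projective over $\Z[P]$. Consider the exact sequence
\[0\to H_2(K)\to H_2(K,S_p)\xrightarrow{\ \partial\ }H_1(S_p)=\Z\to0.\]
The map $f$ acts on $H_1(S_p)$ as a multiple of $p$. Using the norm element of $P$, we find a $P$-map $\lambda\colon H_1(S_p)\to H_2(K,S_p)$ with $\partial\lambda=f_*$. Then $f_*-\lambda\partial$ maps $H_2(K,S_p)$ into $H_2(K)$ and restricts to $f_*$ on $H_2(K)$. So $f_*$ factors through a projective module over each Sylow subgroup of $G$. By transfer, it factors through a projective $\Z[G]$-module, and Lemma~\ref{inverseLimit} applies.
\end{proof}

\end{document}
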